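# Exponential growth and its exceptions in stirred two-dimensional Euler flows

Claude

*Autonomous unpublished manuscript*

**Abstract:** Boyland showed that when a planar ideal fluid is stirred by a pseudoAnosov protocol with expansion constant $\lambda$, the gradient of a generic initial vorticity grows at least like $\lambda^t$. We ask whether this holds for every nonconstant vorticity. For real analytic vorticity it does. More generally, the $L^1$-norm of the gradient grows at least like $\lambda^t$ unless the points at which the initial vorticity is flat meet every essential arc and curve in an uncountable set. The same holds for protocols which merely have a pseudoAnosov component. On the other hand, for every braid type and every finite $k$ we construct a protocol of that type and a time-periodic Euler flow whose vorticity is $C^k$ and nonconstant. Thus the analytic result fails in every class of finite smoothness.

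## §1 Introduction

A planar ideal fluid carries its vorticity with it, so a mechanism which stretches material lines should also steepen the vorticity. Stirring with rods along a complicated braid is one of the few mechanisms for which this can be proved for a large set of initial data.

Theorem 7 of [Bd1] concerns three stirrers following a pseudoAnosov (pA) protocol with expansion constant $\lambda$. It says that a compatible Euler solution is not periodic if the initial vorticity $\omega_0$ has finitely many critical points, and that $\|\nabla\omega_n\|_{C^0}\ge c\lambda^n$ if $\omega_0$ also lies in a certain open, dense set of Morse functions. In [Bd2] the estimate is given for any number of stirrers, for all times and in the $L^1$-norm, again for generic $\omega_0$. Constant vorticity, by contrast, gives time-periodic flows. This leaves the following question.

**Question 1:** *Does a pseudoAnosov protocol force exponential growth of the gradient of every nonconstant initial vorticity?*

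We show that the answer depends on the regularity of the vorticity.

Call a point *flat* if all the derivatives of $\omega_0$ vanish there. Theorem 3 gives $\|\nabla\omega_t\|_{L^1}\ge c\lambda^t$ as soon as a single essential arc or closed curve contains only countably many flat points, and it applies to every protocol with a pA component. In particular, the answer to Question 1 is yes for real analytic vorticity. Also, the set of Morse functions can be dropped from Theorem 7 of [Bd1]: finitely many critical points already imply exponential growth.

The proof in [Bd1] needs a band of essential level curves, and even a Morse function may have none. We use instead a rescaled limit of the transverse measure of the pA map. The idea of this limit comes from the work of Franks [Fr], Handel [H] and Fathi [Fa] on global shadowing for a single map. It survives for an aperiodic Euler flow because the velocity stays bounded. The new point is that slow growth of the gradient confines the support of the limit to the flat points.

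Theorem 10 goes the other way. For each braid type and each finite $k$, it gives a protocol of that type and a time-periodic Euler flow with nonconstant $C^k$ vorticity. So the answer to Question 1 is no for the classical solutions considered in [Bd1]. The theorem also supplies flows of the kind sought in Questions 3 and 4 of that paper: they are periodic and not steady, and for pA types they are chaotic. We do not settle Question 1 for $C^\infty$ vorticity.

Time-periodic Euler flows without stirrers have been found by KAM methods for vortex patches ([HHM], [HHR]), and by bifurcation for rigidly rotating nonuniform vortices (see [GHM]). Our flows have a core in which all particles circulate with the same frequency, as they do in the explicit flows of [AY]. We treat the vorticity profile as a counterterm in the sense of Moser [M], and solve for it by a Nash–Moser iteration with an approximate inverse, as in Zehnder [Z]. The profile is then adjusted by adding small, fast loops to the protocol, a familiar device in control theory.

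For comparison, without stirring there are symmetric solutions with double exponential growth [KS], while for generic data on the torus the gradient is known to be unbounded [AS].

## §2 Stirring protocols and Euler fluid motions

We use the setting of [Bd1]. The fluid region $M_t$ is bounded by a fixed smooth curve $C_0$ and by $m$ disjoint circles of radius $\epsilon$, the *stirrers*, with centers $\alpha_j(t)$. The *protocol* $(\alpha_j)$ is smooth and 1-periodic up to a permutation of the stirrers, so $M_{t+1}=M_t$. A *fluid motion* is a family of diffeomorphisms $\phi_t:M_0\to M_t$ with $\phi_0=id$. Its velocity field $X$ is assumed to be $C^3$, and its vorticity is $\omega_t=\operatorname{curl}X$. For the existence of Euler fluid motions see [Ko].

The Helmholtz–Kelvin Theorem (Theorem 2 of [Bd1], together with Green's theorem) says that an incompressible fluid motion is Euler if and only if $\omega_t\circ\phi_t=\omega_0$ and the circulation around each stirrer is constant. Thus for an Euler fluid motion the curl, the circulations and the normal boundary values of $X$ are bounded uniformly in time. The $W^{1,p}$ estimate for the div-curl system, with $p>2$, is uniform over the periodic family $M_t$, and so
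$$\sup_{t\ge0}\|X(\cdot,t)\|_{L^\infty}<\infty. \tag{1}$$

We also need the following standard part of Thurston–Nielsen theory ([T], [FLP]). The protocol determines an isotopy class on $M_0$. Suppose that its Thurston–Nielsen representative $\Phi$ has a pA component, of period $p$ and with first return dilatation $\lambda^p$. We call $\lambda>1$ its *expansion constant*. Let $Y$ be the union of the iterates of this component. The stable foliation in $Y$ gives a transverse measure $\mu$ on paths, which we extend by zero outside $Y$ and normalize so that
$$\mu(\Phi\gamma)=\lambda\,\mu(\gamma).$$

By a *curve* we mean a simple closed curve, or an embedded arc with endpoints on $\partial M_0$. Homotopies keep endpoints on the boundary. A curve is *active* if it cannot be homotoped off the interior of $Y$. For an active curve the infimum $i(\gamma)$ of $\mu$ over the homotopy class is positive. Smooth active closed curves in the interior of $M_0$ always exist. For a pA protocol, $Y=M_0$ and the active curves are exactly the essential ones.

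On the universal cover $\tilde M$ of $M_0$, let $d(x,y)$ be the infimum of $\mu$ over paths from $x$ to $y$. This is a continuous, deck invariant pseudo-metric, and $d(\tilde\Phi x,\tilde\Phi y)=\lambda d(x,y)$ for any lift $\tilde\Phi$. By compactness,
$$d(x,y)\le C(1+\ell)\quad\text{if $x$ and $y$ are joined by a path of Euclidean length $\ell$.} \tag{2}$$

## §3 Exponential growth and flat points

In this section the protocol has a pA component, $\phi_t$ is a compatible Euler fluid motion, and $\omega_0\in C^k$ with $2\le k\le\infty$. A point is *flat* if all derivatives of $\omega_0$ of order at least one and at most $k$ vanish there.

Fix a smooth family of diffeomorphisms $\psi_s:M_0\to M_s$, $0\le s\le1$, with $\psi_0=id$. For $n\le t<n+1$ put
$$g_t=\psi_{t-n}^{-1}\circ\phi_t:M_0\to M_0 .$$
Choose a lift $\tilde\psi_1$, and let $\tilde\Phi$ be the lift of $\Phi$ which is equivariantly homotopic to it. Lift $g_t$ continuously on each $[n,n+1)$, starting with $\tilde g_0=id$ and setting $\tilde g_{n+1}=\tilde\psi_1\circ\lim_{t\uparrow n+1}\tilde g_t$.

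**Lemma 1:** *There are a continuous, deck invariant pseudo-metric $d_\infty$ on $\tilde M$ and a constant $C$ with*
$$\big|\,d(\tilde g_tx,\tilde g_ty)-\lambda^{\lfloor t\rfloor}d_\infty(x,y)\big|\le C \tag{3}$$
*for all $x,y$ and all $t\ge0$. If $x$ and $y$ are the endpoints of a lift of an active curve, traversed once, then $d_\infty(x,y)>0$.*

**Proof:** By (1), the paths $t\mapsto g_t(x)$ have uniformly bounded speed on each $[n,n+1)$. So (2) gives $d(\tilde g_tx,\tilde g_nx)\le C$ on that interval. Since $d(\tilde\psi_1x,\tilde\Phi x)$ is bounded, we also have $d(\tilde g_{n+1}x,\tilde\Phi\tilde g_nx)\le C$.

Therefore $d_n(x,y):=d(\tilde g_nx,\tilde g_ny)$ satisfies $|d_{n+1}-\lambda d_n|\le2C$. It follows that $\lambda^{-n}d_n$ converges uniformly, with error $O(\lambda^{-n})$. The limit is $d_\infty$, and (3) follows.

If $x,y$ are the endpoints of a lift of $\gamma$, then every path from $\tilde g_nx$ to $\tilde g_ny$ projects into the homotopy class of $\Phi^n\gamma$. Thus $d_n(x,y)\ge\lambda^ni(\gamma)$. ∎

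Call a subset of $\tilde M$ *null* if its $d_\infty$-diameter is zero. Let $\Sigma\subset M_0$ be the closed set of points whose lifts have no null neighborhood. We will use two observations.

(i) By (2) and (3), a path $\gamma$ has null lifts if $g_{t_n}\gamma$ has length $o(\lambda^{t_n})$ along some sequence $t_n\to\infty$. In particular, the lifts of the boundary circles are null.

(ii) An arc or curve which meets $\Sigma$ in a countable set has null lifts. Indeed, $s\mapsto d_\infty(\tilde\gamma(0),\tilde\gamma(s))$ is continuous and is locally constant off a countable closed set. Its range is therefore a countable interval, that is, a point.

**Lemma 2:** *If $\liminf_{t\to\infty}\lambda^{-t}\|\nabla\omega_t\|_{L^1}=0$, then $\omega_0(\Sigma)$ is finite and every point of $\Sigma$ is flat.*

**Proof:** The coarea formula says that $\|\nabla\omega_t\|_{L^1}=\int\operatorname{length}(\omega_t^{-1}(c))\,dc$. Passing to a subsequence, we find $t_n\to\infty$ such that for almost every $c$,
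$$\operatorname{length}\,g_{t_n}(\omega_0^{-1}(c))=o(\lambda^{t_n}).$$
Call $c$ *good* if this holds and $c$ is a regular value of both $\omega_0$ and $\omega_0|_{\partial M_0}$. By Sard's theorem almost every $c$ is good.

Let $x\in\Sigma$, and let $I$ be a closed interval with good endpoints which has $\omega_0(x)$ in its interior. The component $U$ of $\omega_0^{-1}(I)$ containing $x$ is a compact surface with corners and is a neighborhood of $x$ in $M_0$. By (i) its boundary curves have null lifts. The components of $S^2\setminus U$ are open disks. Call the $m+1$ components of $S^2\setminus M_0$ the *holes*. We claim that at least three of these disks contain holes.

If not, add to $U$ the disks which contain no hole. The result $A\subset M_0$ is a closed disk or a homotopically nontrivial annulus. So the boundary of a component $\tilde A$ of its preimage is $L_1\cup L_2$, where each $L_j$ is null, and $L_1=L_2$ for a disk. Let $y\in\tilde A$. Any point of the planar set $g_t(A)$ can be joined to its boundary by a straight segment in $g_t(A)$, of length at most $\operatorname{diam}M_0$. Lifting this segment and using (2) and (3), we find $y_t\in L_1\cup L_2$ with $d_\infty(y,y_t)\le C\lambda^{-t}$. Hence $d_\infty(y,L_1)=0$ or $d_\infty(y,L_2)=0$. The continuous function $d_\infty(\cdot,L_1)$ thus takes at most two values on the connected set $\tilde A$, and so it vanishes there. Then $\tilde A$ is null, contrary to $x\in\Sigma$. This proves the claim.

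So $U$ separates some three holes from each other. A connected set $U'$ disjoint from $U$ cannot separate the same three. Indeed, $U'$ lies in one complementary disk of $U$, and the complement of that disk is connected, misses $U'$ and contains at least two of the three holes. Points of $\Sigma$ with different values of $\omega_0$ can be given disjoint intervals $I$, and hence disjoint sets $U$. Therefore $\omega_0(\Sigma)$ has at most $\binom{m+1}{3}$ points.

Now suppose that $x$ is not flat. Then for some $j\ge1$ we have $\partial_e^j\omega_0(x)\ne0$ for an open, dense set of directions $e$. By Rolle's theorem, a segment near $x$ in such a direction meets each level set in at most $j$ points. It therefore meets $\Sigma$ in a finite set, and by (ii) it has null lifts.

If $x$ is an interior point, two such directions show that a small parallelogram about $x$ has null lifts. If $x\in\partial M_0$, we use one such direction transverse to the boundary, together with (i). In both cases $x\notin\Sigma$. ∎

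**Theorem 3** (Exponential growth): *Assume that the protocol has a pseudoAnosov component with expansion constant $\lambda$, and let $X$ be a compatible Euler solution. If some active curve contains only countably many flat points of $\omega_0$, or just countably many on each level set, then there is a $c>0$ with*
$$\|\nabla\omega_t\|_{L^1(M_t)}\ge c\lambda^t\qquad\text{for all }t\ge0 .$$

**Proof:** The hypothesis implies that $\omega_0$ is nonconstant, so $\|\nabla\omega_t\|_{L^1}$ is positive and continuous in $t$. If the conclusion fails, then Lemma 2 applies, and the given curve meets $\Sigma$ in a countable set. By (ii) its lifts are null. This contradicts Lemma 1. ∎

The same lower bound of course follows in every $L^p$-norm, including the sup norm.

**Corollary 4:** *For a protocol with a pseudoAnosov component, the conclusion of Theorem 3 holds in each of the following cases.*

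*(a) $\omega_0$ is nonconstant and real analytic in the interior of $M_0$.*

*(b) $\omega_0$ has finitely or countably many critical points.*

*(c) The flat points of $\omega_0$ lie in a countable union of sets of finite length.*

**Proof:** In case (a) there are no interior flat points, and (b) is a case of (c). For (c), foliate an annulus around a smooth active closed curve by parallel curves. By Eilenberg's inequality ([Fe], 2.10.25), almost every leaf meets a given set of finite length in a finite set. So some leaf contains only countably many flat points. ∎

Note that an analytic function can have curves of critical points, so (a) is not contained in (b).

## §4 Small stirrers and periodic vortex cores

We now identify the plane with $\mathbb C$, let $C_0$ be the unit circle, and consider protocols with $1/2<|\alpha_j(t)|<1$. The protocol ranges over a compact family, parametrized continuously in the $C^\infty$-topology, and all constants are uniform over this family.

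Put $\mathbb T=\mathbb R/\mathbb Z$, $R=1/8$, $B=\{|a|\le R\}$, $B'=\{|a|\le1/4\}$ and $Q=\mathbb T\times B$. With $a=re^{i\theta}$, let
$$\rho=2\pi\sqrt2,\qquad\mathcal D=\partial_t+\rho\,\partial_\theta,\qquad\mathcal L=\mathcal D-i\rho .$$
We will perturb the rigid rotation $X=i\rho z$, which has vorticity $2\rho$. The first order effect of the stirrers is described by
$$W_1(t,a)=\sum_{n\ge0}\zeta_n(t)\bar a^{\,n},\qquad\zeta_n=-\sum_j\kappa_n(\alpha_j),\qquad\kappa_n(\alpha)=\bar\alpha^{-n-1}+\alpha^{n+1}.$$

**Lemma 5:** *Let $\epsilon$ be small. Let $X$ be the divergence-free field on $M_t$ which satisfies the boundary conditions, has circulation $\pi\epsilon^2\Omega$ around each stirrer, and has vorticity $\Omega+\omega'$, where $\Omega$ is a constant and $\omega'$ is bounded and supported in $B'$. Then on $B'$,*
$$X=\tfrac i2\Omega z+\epsilon^2(U_0+\Omega U_1)+\int(K+\epsilon^2K_1)(t,z,z')\,\omega'(z')\,dz' . \tag{4}$$
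*Here $K$ is the Biot–Savart kernel of the unit disk. The functions $U_0,U_1,K_1$ are smooth, 1-periodic in $t$ and continuous in the protocol, and each of their derivatives is bounded uniformly in $\epsilon$. Further, $U_0+2\rho U_1=\mathcal LW_1+O(\epsilon)$ with all derivatives.*

**Proof:** Write $X=-i\nabla\Psi$ with
$$\Psi=-\tfrac14\Omega|z|^2+\int G(z,z')\omega'(z')\,dz'+H,$$
where $G$ is the Green's function of the unit disk. Then $H$ must be harmonic, vanish on $C_0$, and have no flux around the stirrers. At $z=\alpha_j+\epsilon e^{i\vartheta}$ it must agree, up to a constant, with
$$\epsilon\operatorname{Im}(\bar V_je^{i\vartheta})-\int\big(G(z,z')-G(\alpha_j,z')\big)\omega'(z')\,dz',\qquad V_j=\dot\alpha_j-\tfrac i2\Omega\alpha_j .$$
These data are $O(\epsilon)$.

For $f=\operatorname{Re}\sum_{n\ge1}c_ne^{-in\vartheta}\in L^2(S^1)$ put
$$E_jf=\operatorname{Re}\sum_{n\ge1}\Big[c_n\Big(\frac{\epsilon}{z-\alpha_j}\Big)^n-\bar c_n\Big(\frac{\epsilon z}{1-\bar\alpha_jz}\Big)^n\Big].$$
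This is harmonic, vanishes on $C_0$ and has no flux. Modulo constants, the values of $\sum_jE_jf_j$ on the stirrers are $(1+T)(f_j)$, where the operator $T$ and all its $t$-derivatives are $O(\epsilon)$. Inverting $1+T$ by its Neumann series gives $H$. On $B'$ the result is $O(\epsilon^2)$ with all derivatives, and it is affine in $(\Omega,\omega')$. This proves (4).

When $\omega'=0$, the function $H$ is given on $B'$, up to $O(\epsilon^3)$, by the terms with $c_1=i\epsilon V_j$. Their velocity is
$$\epsilon^2\sum_j\Big[\frac{\bar V_j}{(\bar z-\bar\alpha_j)^2}-\frac{V_j}{(1-\alpha_j\bar z)^2}\Big]=\epsilon^2\sum_j\sum_{n\ge0}(n+1)\big(\bar V_j\bar\alpha_j^{-n-2}-V_j\alpha_j^n\big)\bar z^n .$$
For $\Omega=2\rho$ the coefficient of $\epsilon^2\bar z^n$ is $\dot\zeta_n-i(n+1)\rho\zeta_n$, which is its coefficient in $\mathcal LW_1$. ∎

We look for a map $Z(t,a)=a+W(t,a)$ on $Q$ and a time-independent radial function $F$ on $B$. Let $\Omega$ be the value of $F$ on $\partial B$. Define a continuous vorticity by
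$$\omega_t=F\circ Z(t,\cdot)^{-1}\ \text{ on }Z(t,B),\qquad\omega_t=\Omega\ \text{ elsewhere}, \tag{5}$$
and let $X$ be its velocity as in Lemma 5. With $w=(W,F-2\rho)$, the equation to be solved is
$$\mathcal E(w):=\mathcal DZ-X\circ Z=0 .$$
It says that the paths $t\mapsto Z(t,e^{i\rho t}a)$ are trajectories of $X$. If it holds, then the core $Z(t,B)$ and its complement are carried by the flow, so (5) is transported. The circulations are constant, and so $X$ is a 1-periodic Euler solution.

Write $J=\det DZ$, where $D$ is the derivative in $a$, and put
$$\mathcal B_Zf(t,a)=\int_B(K+\epsilon^2K_1)\big(t,Z(t,a),Z(t,a')\big)\,(fJ)(t,a')\,da' .$$
Let $\mathcal B^0$ be this operator for $W=0$ and $\epsilon=0$. Since $\mathcal La=0$, we have
$$\mathcal E(w)=\mathcal LW-\tfrac i2(\Omega-2\rho)Z-\epsilon^2(U_0+\Omega U_1)\circ Z-\mathcal B_Z(F-\Omega). \tag{6}$$

Let $\|\cdot\|_\sigma$ be the rotation invariant norm of $H^\sigma(Q)$, and put $|y|_\sigma=\|y\|_\sigma+\|Dy\|_\sigma$. We fix an integer $s\ge2$, and $\sigma$ will be an integer with $2\le\sigma\le s+31$. Constants may depend on $s$.

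Since $H^2(Q)\subset L^\infty$, the usual Moser estimates hold ([Ta], Chapter 13). That is, $\|fg\|_\sigma\le C(\|f\|_2\|g\|_\sigma+\|f\|_\sigma\|g\|_2)$, and composing a smooth function with a bounded map obeys a bound which is linear in the $H^\sigma$-norm of the map. We also use the following fact about Neumann series. If $\|Tg\|_2\le\frac12\|g\|_2$ and $\|Tg\|_\sigma\le\frac12\|g\|_\sigma+\beta\|g\|_2$, then $\|T^ng\|_\sigma\le2^{-n}(\|g\|_\sigma+2n\beta\|g\|_2)$, and so
$$\|(1+T)^{-1}g\|_\sigma\le2\|g\|_\sigma+4\beta\|g\|_2 . \tag{7}$$

Finally, $\mathcal L$ multiplies the Fourier mode $y_{ln}(r)e^{2\pi ilt+in\theta}$ by $i(2\pi l+(n-1)\rho)$. Let $\Pi$ be the projection onto the mode $(l,n)=(0,1)$, that is, onto the steady, rotation invariant vector fields. For all other modes $|2\pi l+(n-1)\rho|\ge c/(1+|n|)$, because $\sqrt2$ is a quadratic irrational. The modes are orthogonal in $H^\sigma$, and hence
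$$\|\mathcal L^{-1}(1-\Pi)y\|_\sigma\le C(\|y\|_\sigma+\|\partial_\theta y\|_\sigma)\le C|y|_\sigma . \tag{8}$$
The derivative lost here is the one which the Biot–Savart law gains.

**Lemma 6:** *If $\|W\|_3$ and $\epsilon$ are small, then $|\mathcal B^0f|_\sigma\le C\|f\|_\sigma$ and*
$$|(\mathcal B_Z-\mathcal B^0)f|_\sigma\le C\big((\epsilon^2+\|W\|_3)\|f\|_\sigma+\|W\|_{\sigma+1}\|f\|_2\big).$$
*On a small ball in $H^{\sigma+1}$, the operator $\mathcal B_Z$ on $H^\sigma$ is a smooth function of $W$, with bounded first and second derivatives.*

**Proof:** On $B'\times B'$ the kernel $K$ is $i/\big(2\pi(\bar z-\bar z')\big)$ plus a smooth function. The smooth kernels are handled by the Moser estimates on $\mathbb T\times B\times B$, so we consider the singular one.

Let $\mathcal Cg(a)=\frac1\pi\int\frac{g(a')}{a-a'}\,da'$. Let $\mathcal H^\sigma$ be the space of functions on $\mathbb T\times B'$ which are $H^\sigma$ over $B$ and over $B'\setminus B$ separately. Extending such functions by zero, $\mathcal C$ and $D\mathcal C$ are bounded on $\mathcal H^\sigma$. Indeed, they are bounded on $L^2$, and $\mathcal C$ commutes with $\partial_t$ and satisfies $\partial_\theta\mathcal C=\mathcal C(\partial_\theta-i)$. Near the two circles the radial derivatives are recovered from $\partial_{\bar a}\mathcal Cg=g$, and elsewhere we use interior elliptic regularity.

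Extend $W$ by a fixed linear extension operator so that it is supported in $\mathbb T\times B'$. The singular part of $\mathcal B_Zf$ is $\frac i2\bar\Theta$, where $\Theta=\mathcal C\big((f1_B)\circ Z^{-1}\big)\circ Z$. The chain rule gives
$$Z_a\Theta_{\bar a}-Z_{\bar a}\Theta_a=Jf1_B .$$
Thus $g=\Theta_{\bar a}$ is supported in $B'$, $\Theta=\mathcal Cg$, and
$$(1+T_W)g=Jf1_B,\qquad T_Wg=W_ag-W_{\bar a}\,\partial_a\mathcal Cg .$$
The operator $T_W$ is linear in $W$ and small on $L^2$. In the spaces $\mathcal H^\sigma$ it satisfies
$$\|T_Wg\|_\sigma\le C(\|W\|_3\|g\|_\sigma+\|W\|_{\sigma+1}\|g\|_2).$$
The estimates now follow from (7), applied to $g-f1_B=(1+T_W)^{-1}(J-1-T_W)(f1_B)$. Smoothness in $W$ follows from the Neumann series. ∎

By (6) and Lemma 6, $\mathcal E$ is a $C^2$ map with bounded derivatives from a small ball in $H^{s+2}$ to $H^s$. Also, when $\|w\|_3$ is small,
$$\|\mathcal E(w)\|_\sigma\le C(\epsilon^2+\|w\|_{\sigma+1}). \tag{9}$$

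**Lemma 7:** *There is a $\delta>0$ such that if $\epsilon^2\le\delta$ and $w$ is smooth with $\|w\|_{s+2}\le\delta$, then there is a variation $v=(\hat Z,\hat F)$ with*
$$\|v\|_s\le C\|\mathcal E\|_{s+1},\qquad\|\mathcal E+\mathcal E'(w)v\|_s\le C\|\mathcal E\|_{s+1}^2,\qquad\|v\|_{s+30}\le C(\epsilon^2+\|w\|_{s+32}),$$
*where $\mathcal E=\mathcal E(w)$. It depends continuously on $w$ and on the protocol.*

**Proof:** Let $\mathcal Y$ be the space of vector fields $y$ on $Q$ whose flux through each circle $|a|=r$ has time average zero. Equivalently, $\Pi y$ is tangent to these circles. Put $A=J\,DZ^{-1}$. For any field $u$, the flux of $Au$ through $|a|=r$ is $\int u\times Z_\theta\,d\theta$. It follows that $A(u\circ Z)\in\mathcal Y$ whenever $u$ is divergence-free. It also follows that $A\mathcal E\in\mathcal Y$, since $\int\mathcal DZ\times Z_\theta\,d\theta$ is the time derivative of the enclosed area.

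For $y\in\mathcal Y$ define
$$\xi=\mathcal L^{-1}(1-\Pi)y,\qquad\hat Z=DZ\,\xi/J,\qquad\hat F=-\operatorname{curl}\Pi y,$$
and let $\hat\Omega$ be the boundary value of $\hat F$. By (8),
$$\|\xi\|_\sigma+\|\hat F\|_\sigma+|\hat\Omega|\le C|y|_\sigma .$$
The vorticity (5) is Lipschitz across the edge of the core, so its variation has no boundary term. The variation $\hat X$ of the velocity at a fixed point is therefore given by
$$\hat X\circ Z=\hat\Omega\big(\tfrac i2Z+\epsilon^2U_1\circ Z\big)+\mathcal B_Z\big(\hat F-\hat\Omega-J^{-1}\xi\cdot\nabla F\big).$$

Differentiating $\mathcal E$ in $a$ gives $D\mathcal E=\mathcal D(DZ)+\rho\,DZ\,\mathbf i-(DX\circ Z)DZ$, where $\mathbf i$ is rotation by a right angle. From this and $\operatorname{div}X=0$ we get
$$\mathcal E'(w)v=DZ\,\mathcal L(\xi/J)+D\mathcal E\,\xi/J-\hat X\circ Z,\qquad\mathcal DJ=\operatorname{tr}(A\,D\mathcal E). \tag{10}$$
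Multiplying by $A$, and writing $\mathcal Ky=-\Pi y-A(\hat X\circ Z)$,
$$A\,\mathcal E'(w)v=y+\mathcal Ky+\big(A\,D\mathcal E-\operatorname{tr}(A\,D\mathcal E)\big)\xi/J . \tag{11}$$
The operator $\mathcal K$ maps $\mathcal Y$ to itself, since $\hat X$ is divergence-free.

The field $\frac i2\hat\Omega a+\mathcal B^0(\hat F-\hat\Omega)$ is rotation invariant, is tangent to the circles, and has curl $\hat F$. It therefore equals $-\Pi y$, and so
$$-\mathcal Ky=(A-1)(\hat X\circ Z)+\hat\Omega\big(\tfrac i2W+\epsilon^2U_1\circ Z\big)+(\mathcal B_Z-\mathcal B^0)(\hat F-\hat\Omega)-\mathcal B_Z(J^{-1}\xi\cdot\nabla F).$$
Each term has a small factor. Lemma 6 and the product estimate give
$$|\mathcal Ky|_\sigma\le C\big(\delta|y|_\sigma+\|w\|_{\sigma+2}|y|_2\big).$$

For small $\delta$ we may thus take $y=-(1+\mathcal K)^{-1}A\mathcal E\in\mathcal Y$. Using (7) in the norms $|\cdot|_\sigma$, we find for $\sigma\le s+30$ that
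$$\|\xi\|_\sigma+\|v\|_\sigma\le C\big(\|\mathcal E\|_{\sigma+1}+\|w\|_{\sigma+2}\|\mathcal E\|_3\big).$$
Together with (9) this gives the first and third estimates. The second follows from (11), and continuity follows from the uniform convergence of the series. ∎

The profile will be described by the power series
$$P(x)=2\sum_{n\ge1}n^2b_nx^{n-1},\qquad b_n=\int_0^1\Big((n+1)\rho|\zeta_n|^2-\operatorname{Im}(\bar\zeta_n\dot\zeta_n)\Big)\,dt . \tag{12}$$

**Proposition 8:** *Let $k\ge1$ and $s=k+6$. For all small $\epsilon$ the equation $\mathcal E(w)=0$ has a solution with $\|w\|_{s+2}\le C\epsilon^2$ which depends continuously on the protocol. It satisfies*
$$F=2\rho+\epsilon^4P(|a|^2)+O(\epsilon^5)\qquad\text{in }C^{k+1}(B).$$

**Proof:** Let $S_N$ be smoothing operators on $Q$ with
$$\|S_Nv\|_{\sigma+l}\le CN^l\|v\|_\sigma,\qquad\|(1-S_N)v\|_\sigma\le CN^{-l}\|v\|_{\sigma+l}.$$
After smoothing, we average the component $\hat F$ over $t$ and $\theta$, so that it stays steady and radial.

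Given $w$, let $w_+=w+S_Nv$ with $v$ from Lemma 7. Put
$$e=\|\mathcal E(w)\|_s,\qquad h=\epsilon^2+\|w\|_{s+32},\qquad p=Ne+N^{-29}h .$$
By (9) and the smoothing inequalities, $\|\mathcal E(w)\|_{s+1}\le Cp$. As long as $w$ and $w_+$ lie in the $\delta$-ball of $H^{s+2}$, Lemma 7 and Taylor's formula give
$$\|w_+-w\|_{s+2}\le CN^2p,\qquad e_+\le C(N^4p^2+N^{-28}h),\qquad h_+\le CN^2h ,$$
where the first bound does not need the assumption on $w_+$.

Start from $w_0=0$, and use $N_{n+1}=N_n^{3/2}$ with $N_0\ge\max(2,5C)$. Choose $\Lambda\ge1$, independent of $\epsilon$, so that $e_0\le\Lambda\epsilon^2N_0^{-14}$. We claim that for small $\epsilon$,
$$e_n\le\Lambda\epsilon^2N_n^{-14},\qquad h_n\le\epsilon^2N_n^6 .$$
These bounds at step $n$ give $p_n\le2\Lambda\epsilon^2N_n^{-13}$. So $\|w_{n+1}-w_n\|_{s+2}\le2C\Lambda\epsilon^2N_n^{-11}$, which keeps all the iterates in the $\delta$-ball. If $\Lambda\epsilon^2\le1$ they also give
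$$e_{n+1}\le5C\Lambda\epsilon^2N_n^{-22}\le\Lambda\epsilon^2N_{n+1}^{-14},\qquad h_{n+1}\le C\epsilon^2N_n^8\le\epsilon^2N_{n+1}^6 .$$
This proves the claim. Thus $w_n$ converges in $H^{s+2}$, uniformly in the protocol, to a solution with $\|w\|_{s+2}\le C\epsilon^2$.

It remains to find $F$. By (10), $\mathcal DJ=0$, so $J$ is steady and radial. Green's theorem for the curve $Z(t,\{|a|=r\})$ gives
$$\int_{|a|\le r}FJ=\int_0^{2\pi}\operatorname{Re}(\overline{\mathcal DZ}\,Z_\theta)\,d\theta,\qquad\int_{|a|\le r}2\rho J=\int_0^{2\pi}\operatorname{Re}(\overline{i\rho Z}\,Z_\theta)\,d\theta .$$
Subtract, average in $t$, and differentiate in $r$. The result is $(F-2\rho)J=q[Z]$, where
$$q[Z]=\frac1{2\pi r}\frac d{dr}\int_0^1\!\!\int_0^{2\pi}\operatorname{Re}(\overline{\mathcal LZ}\,Z_\theta)\,d\theta\,dt .$$
Orthogonality of the modes gives $q[Z]=q[W^\perp]$, where $W^\perp=(1-\Pi)W$. By Green's theorem again, $q[W^\perp]$ is the average over $t$ and $\theta$ of a quadratic expression in the derivatives of $W^\perp$ of order at most two. Hence $\|F-2\rho\|_s\le C\epsilon^4$.

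Now (6) and Lemma 5 show that $\mathcal LW=\epsilon^2\mathcal LW_1+O(\epsilon^3)$ in $H^s$. Since $\Pi W_1=0$, (8) gives $W^\perp=\epsilon^2W_1+O(\epsilon^3)$ in $H^{s-1}$. Since also $J=1+O(\epsilon^2)$,
$$F-2\rho=\epsilon^4q[W_1]+O(\epsilon^5)\qquad\text{in }H^{s-3}\subset C^{k+1}.$$
Finally, for $W_1$ the double integral in $q$ equals $2\pi\sum nb_nr^{2n}$, so $q[W_1]=P(r^2)$. ∎

## §5 Time-periodic flows with nonconstant vorticity

The vorticity produced by Proposition 8 is Lipschitz, but in general it has a corner at the edge of the core. Its profile is dictated by the protocol, so we remove the corner by changing the protocol within its braid type. Write
$$\mathbf p=\big(P'(R^2),\dots,P^{(k+1)}(R^2)\big)\in\mathbb R^{k+1},\qquad\mathbf e=(0,\dots,0,1).$$

**Lemma 9:** *Every braid type contains a continuous family of protocols in the annulus $1/2<|z|<1$, indexed by $\nu$ in the closed unit ball of $\mathbb R^{k+1}$, for which $|\mathbf p(\nu)-\mathbf e-\nu|\le1/2$.*

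**Proof:** Realize the braid type by a protocol $(\alpha_j^0)$ inside a small disk in the annulus. After a small perturbation we may assume that $|\alpha_1^0|$ is nonconstant on $I=(1/3,2/3)$. Fix $\beta\in C_c^\infty(0,1)$ with $\beta=1$ on $I$. For real $u\in C_c^\infty(I)$, replace $\alpha_1^0$ on $[0,1]$ by $\alpha_1^0+\eta$, where
$$\eta(t)=N^{-1/2}\big(\beta(t)\cos Nt+iu(t)\sin Nt\big),$$
and repeat the resulting motion periodically. For large $N$ this is a protocol in the annulus with the same braid type, and
$$\operatorname{Im}(\bar\eta\dot\eta)=u+O(1/N).$$

Write $\zeta_n=\zeta_n^0+\chi_n$. Then
$$\chi_n=-D\kappa_n(\alpha_1^0)\eta+O(1/N),\qquad\dot\chi_n=-D\kappa_n(\alpha_1^0)\dot\eta+O(1).$$
Integrating by parts,
$$\int\operatorname{Im}(\bar\zeta_n\dot\zeta_n)=\int\operatorname{Im}(\bar\zeta_n^0\dot\zeta_n^0)+2\int\operatorname{Im}(\bar\chi_n\dot\zeta_n^0)+\int\operatorname{Im}(\bar\chi_n\dot\chi_n).$$
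The middle term is $O(N^{-1/2})$. The last is $\int u\det D\kappa_n(\alpha_1^0)\,dt+O(N^{-1/2})$, and
$$\det D\kappa_n(\alpha)=(n+1)^2\big(|\alpha|^{2n}-|\alpha|^{-2n-4}\big).$$
The first two derivatives of $\kappa_n$ are $O(n^22^n)$ in the annulus. So, with $\tau(t)=|\alpha_1^0(t)|^2$,
$$b_n=b_n^0-(n+1)^2\int u\,\big(\tau^n-\tau^{-n-2}\big)\,dt+O(5^nN^{-1/2}).$$
Since $5R^2<1$, it follows from (12) that $\mathbf p=\mathbf p^0+Lu+O(N^{-1/2})$, where $L$ is linear. The error is uniform for $u$ in a bounded subset of a finite-dimensional space.

We claim that $L$ is onto. Suppose that $c\in\mathbb R^{k+1}$ is orthogonal to its range, and put $\ell(f)=\sum_jc_jf^{(j)}(R^2)$. Then
$$\sum_{n\ge1}n^2(n+1)^2\,\ell(x^{n-1})\,\big(\tau^n-\tau^{-n-2}\big)=0$$
for all $\tau$ in an interval contained in $(1/4,1)$. This Laurent series converges for $R^2<|\tau|<R^{-2}$, so all its coefficients vanish. Thus $\ell$ annihilates every polynomial, and $c=0$.

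Now choose $u$ as an affine function of $\nu$ with $\mathbf p^0+Lu=\mathbf e+\nu$, and take $N$ large. ∎

**Theorem 10** (Periodic flows of every braid type): *Let $C_0$ be the unit circle, let $3\le k<\infty$, and fix a braid type on $m\ge1$ strands. For every sufficiently small stirrer radius $\epsilon$ there are a smooth 1-periodic protocol of this type and a compatible 1-periodic Euler solution of class $C^k$ whose vorticity is $C^k$ and nonconstant. In particular, $\|\omega_t\|_{C^k}$ is bounded for all time.*

**Proof:** Apply Proposition 8 to the family in Lemma 9, and regard $F$ as a function of $x=|a|^2$. The map
$$\mathcal G(\nu)=\epsilon^{-4}\big(F'(R^2),\dots,F^{(k+1)}(R^2)\big)-\mathbf e$$
is continuous, and $\mathcal G(\nu)=\mathbf p(\nu)-\mathbf e+O(\epsilon)$. So for small $\epsilon$ we have $|\nu-\mathcal G(\nu)|\le1$ on the unit ball. By Brouwer's theorem, $\nu\mapsto\nu-\mathcal G(\nu)$ has a fixed point, which is a zero of $\mathcal G$.

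For the corresponding protocol, the first $k$ derivatives of $F$ vanish at the edge of the core, while $F^{(k+1)}(R^2)=\epsilon^4\ne0$. Since $Z\in H^{k+8}\subset C^{k+1}$, the vorticity (5) is $C^k$ in space and time, and it is not constant. By elliptic regularity its velocity field is also $C^k$. As noted after (5), this field is a 1-periodic Euler solution. ∎

## §6 Discussion and Questions

For a protocol with a pA component, the real analytic case is now complete: either the vorticity is constant, or its gradient grows at least like $\lambda^t$. In the $C^\infty$ case, having even one flat point is a condition of infinite codimension. So a generic family of initial vorticities with finitely many parameters contains no exception to exponential growth. The proof of Theorem 3 uses only transport and the bound (1), so it applies equally to any passive scalar in a stirred flow with bounded velocity.

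Theorem 10 shows that some hypothesis on the flat points is needed. Its vorticity is constant outside a disk which moves with the fluid, so the flat points meet every active curve in an uncountable set, as Theorem 3 requires. For a pA braid type the time one map has entropy at least $\log\lambda$, yet on that disk it is conjugate to an irrational rotation.

In Theorem 10 both the protocol and the admissible stirrer radii depend on $k$, and our argument does not allow a passage to the limit. Thus one case of Question 1 remains open.

**Question 2:** *Can a pseudoAnosov protocol have a compatible time-periodic Euler solution with nonconstant $C^\infty$ vorticity?*

Our protocols are also specially chosen, and their stirrers are small.

**Question 3:** *Is there a pseudoAnosov protocol for which the gradient of every nonconstant $C^2$ vorticity grows exponentially?*

Finally, Theorem 3 is only a lower bound.

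**Question 4:** *Under a pseudoAnosov protocol, is the growth of the vorticity gradient typically exponential, or can it be double exponential, as in [KS], for an open set of initial data?*
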